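# The small-mass limit of the Langevin equation with vanishing friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-mass limit of the Langevin equation in $\mathbb R^d$ when the friction vanishes on a domain $G$, with no regularization. The limit is a diffusion on the space in which $\overline G$ is collapsed to a point. Its gluing condition is given by a probability measure on $\partial G$ that depends only on $G$: the pressure exerted by a randomly accelerated particle on completely inelastic walls. We also prove the conjecture of Freidlin, Hu and Wentzell that their regularized problem leads to surface measure instead. Both results hold for a broad class of friction profiles. Finally, we show that the two measures can be almost mutually singular. Thus the regularization does not in general give the true limit.

## 1. Introduction

### 1.1 The problem and earlier work

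Consider
$$\mu\ddot q^\mu=b(q^\mu)-\lambda(q^\mu)\dot q^\mu+\dot W,\qquad q^\mu\in\mathbb R^d,\quad d\ge2. \tag{1.1}$$
If $\lambda$ is smooth and strictly positive, then as $\mu\to0$ the process $q^\mu$ converges to the diffusion with generator
$$Af=\frac1{2\lambda}\operatorname{div}\frac{\nabla f}{\lambda}+\frac{b\cdot\nabla f}{\lambda}. \tag{1.2}$$
See Freidlin–Hu [5], Hottovy–McDaniel–Volpe–Wehr [10] and Herzog–Hottovy–Volpe [9]. This theory relies on the relaxation of the velocity to a local equilibrium. Where $\lambda=0$ there is no such equilibrium.

Freidlin, Hu and Wentzell [6] asked what happens when $\lambda$ vanishes on a domain $G$. They replaced $\lambda$ by $\lambda_\varepsilon=\lambda+\varepsilon$ and let $\mu\to0$ first. This gives the diffusion $q^\varepsilon$ whose generator $A_\varepsilon$ is (1.2) with $\lambda_\varepsilon$ in place of $\lambda$. They found its limit as $\varepsilon\to0$ in dimension one and for a flat strip, and conjectured the limit for general $G$.

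The strongest later result we know is that of Ishii, Souganidis and Tran [11]. They proved convergence of the solutions of the Dirichlet problem for $A_\varepsilon$ in all dimensions, allowing a general noise matrix. They assume that near $\partial G$ the friction is a function of the distance to $G$ and vanishes to finite order. All these results on vanishing friction concern the regularized first-order equation. To our knowledge, the limit of (1.1) itself was not known.

We find this limit and show that it differs in general from the regularized one. This contrasts with the linear Boltzmann equation with transparent inclusions, where the kinetic limit agrees with the limit of infinite diffusivity [2].

### 1.2 Setting

Let $G$ be a bounded connected open set with smooth boundary $\Gamma$, and let $D=\mathbb R^d\setminus\overline G$. Let $r$ be the signed distance to $\Gamma$, positive in $D$, and put $n=\nabla r$. In a collar $\{|r|\le2r_0\}$ we write $x=y+rn(y)$ with $y\in\Gamma$. Functions on $\Gamma$ are extended to be independent of $r$.

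The field $b$ is smooth and bounded, with bounded derivatives. We make the following assumption throughout.

**(H)** $\lambda=0$ on $\overline G$. On each set $\{r\ge\eta\}$, $\eta>0$, it is smooth, bounded with bounded derivatives, and bounded away from zero. For $0<r\le2r_0$,
$$\lambda(x)=a(x)\ell(r),\qquad 0\le\Lambda\ell'\le C\ell^2,\qquad \Lambda(r):=\int_0^r\ell .$$
Here $a$ is smooth and positive on the closed collar, and $\ell$ is smooth and positive on $(0,2r_0]$.

Every smooth nondecreasing log-concave $\ell$ is allowed. Examples are $r^\alpha$, $\exp(-r^{-\alpha})$, and the discontinuous friction given by $\ell=1$. Equation (1.1) has a unique weak solution by Girsanov's theorem.

In the outer collar put
$$u(y+rn)=\int_0^r\lambda(y+sn)\,ds .$$
Extend $u$ by zero on $\overline G$, and to a smooth positive function on $D$ that is constant near infinity.

Let $\mathfrak C=D\cup\{o\}$ be $\mathbb R^d$ with $\overline G$ collapsed to a point $o$, and let $\pi$ be the projection. Let $\mathcal D$ consist of the bounded continuous functions $f$ on $\mathfrak C$ such that $f$ is smooth on $D$, $\lambda Af$ is bounded, and
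$$\partial f(y)=\lim_{r\downarrow0}\frac{f(y+rn)-f(o)}{u(y+rn)}$$
exists uniformly in $y\in\Gamma$. For a probability measure $\nu$ on $\Gamma$, let $A_\nu$ be the restriction of $A$ to those $f\in\mathcal D\cap C_0(\mathfrak C)$ for which $Af$ extends to an element of $C_0(\mathfrak C)$ and
$$\nu(\partial f):=\int_\Gamma\partial f\,d\nu=0 .$$

We show in Section 2 that the closure of $A_\nu$ generates a Feller process, denoted $Y^\nu$. For nondegenerate operators, gluing conditions of this kind were studied in [7].

### 1.3 The kinetic process

The correct measure $\nu$ comes from the following motion in $\overline G$. Inside $G$, the velocity is a Brownian motion. On hitting $\Gamma$ the particle stops. Its tangential momentum is lost, and its normal momentum is stored in a variable $z$. This variable performs a Brownian motion, and when it reaches zero the particle restarts from rest. On a half-line, after deleting the waiting times, this is Bertoin's reflected Langevin process [3].

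Restarts accumulate, so we need a precise definition. Put
$$\mathcal E=\{(x,v,0):x\in G,\ v\in\mathbb R^d\}\cup\{(y,0,z):y\in\Gamma,\ z\ge0\}\subset\mathbb R^{2d+1}.$$
Call $g\in C^\infty(\overline G;\mathbb R^d)$ a *normal field with trace $h$* if $g=hn$ on $\Gamma$. Write
$$F_g(x,v,z)=v\cdot g(x)+zh(x),\qquad \nabla g(v,v)=\sum_{i,j}v_iv_j\partial_ig_j .$$
A *kinetic process* is an adapted, right-continuous, locally bounded process $\xi=(X,V,z)$ in $\mathcal E$, together with a Brownian motion $B$, such that for every normal field $g$
$$dX=V\,ds,\qquad dF_g(\xi)=\nabla g(V,V)\,ds+g(X)\cdot dB. \tag{1.3}$$

### 1.4 Results

**Theorem A (the small-mass limit).**

(i) *The kinetic process exists, is unique in law from each initial state, and is Harris recurrent. Its $\sigma$-finite invariant measure $m$ satisfies $\int|v|^2dm<\infty$. It can be normalized so that, for a unique probability measure $\nu_G$ on $\Gamma$,*
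$$\int\nabla g(v,v)\,dm=\int_\Gamma h\,d\nu_G\quad\text{for every normal field $g$ with trace $h$.} \tag{1.4}$$

(ii) *Let $q^\mu$ solve (1.1) with $q^\mu_0=x$ and $|\dot q^\mu_0|\le C\mu^{-2/3}$. As $\mu\to0$, $\pi(q^\mu)$ converges in law in $C([0,\infty);\mathfrak C)$ to $Y^{\nu_G}$ started at $\pi(x)$.*

Identity (1.4) says that $\nu_G$ is the normal boundary component of the stress tensor $\int v\otimes v\,m(\cdot,dv)$. In other words, it is the pressure on the wall. It does not depend on $\lambda$ or $b$.

Let $\sigma$ be normalized surface measure on $\Gamma$.

**Theorem B (the regularized limit).** *Assume also that $\lambda$ is Lipschitz, and let $q_0^\varepsilon=x$. As $\varepsilon\to0$, $\pi(q^\varepsilon)$ converges in law in $C([0,\infty);\mathfrak C)$ to $Y^\sigma$ started at $\pi(x)$.*

This proves the conjecture of [6, §4] under (H), including the formula for $u$ proposed there. In [6] the process is stopped on a large sphere. That version follows because the diffusion is nondegenerate on the sphere.

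For a ball, $\nu_G=\sigma$ by symmetry. In general the two measures can be very different.

**Theorem C (the limits differ).** *For every $d\ge2$ and $\eta>0$ there are a smooth domain $G$ diffeomorphic to a ball and a closed set $\Gamma'\subset\Gamma$ such that*
$$\sigma(\Gamma')>1-\eta,\qquad \nu_G(\Gamma')<\eta .$$

The gluing measure is the distribution of the point at which the limit process leaves $G$ (Lemma 3). So for these domains, with smooth $\lambda$ satisfying (H) and friction $\lambda+\varepsilon$ in (1.1), **the limits $\mu\to0$ and $\varepsilon\to0$ do not commute.**

The proof of Theorem A uses two time scales. The kinetic process describes (1.1) over times of order $\mu^{2/3}$ (Section 3). An exact momentum identity then carries its pressure to times of order one (Section 4).

## 2. The limit processes

### 2.1 Test functions

Since $\Lambda\le r\ell$, assumption (H) gives
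$$u\le Cr\lambda,\qquad u|\nabla\lambda|\le C\lambda^2\qquad\text{on }D. \tag{2.1}$$
Fix a smooth cutoff $\chi(r)$, equal to $1$ for $|r|\le r_0$ and supported in $|r|<2r_0$. For $h\in C^\infty(\Gamma)$ put $f_h=\chi uh$. A *test function* is a sum $f=f_h+\tilde f$, where $\tilde f$ is smooth, constant near $\overline G$, and constant near infinity.

On $D$ put $g=\nabla f/\lambda$. Near $\Gamma$,
$$g=hn+\lambda^{-1}\nabla_\tau(uh),$$
where $\nabla_\tau$ is the gradient along the level sets of $r$. The field $\nabla_\tau(uh)$ is $O(\Lambda)$ and its derivative is $O(\ell)$. By (H), $g$ is therefore Lipschitz and $g=hn+O(r)$.

Extend $g$ to $\overline G$ by any normal field with trace $h$, and call $(f,g)$ a *test pair*. Then $\nabla f=\lambda g$ off $\Gamma$, and
$$f\in\mathcal D,\qquad\partial f=h,\qquad Af=\frac{\operatorname{div}g}{2\lambda}+b\cdot g\quad\text{on }D .$$
We fix a test pair $(u,g_*)$ with $g_*=n$ for $-r_0\le r\le0$. Thus $g_*\cdot n=1$ for $|r|\le r_0$.

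### 2.2 Construction

For $\alpha>0$, let $R_\alpha$ be the resolvent of the $A$-diffusion killed on leaving $D$.

**Lemma 1.** *If $F$ is bounded and smooth on $D$, then $R_\alpha F\in\mathcal D$, with value $0$ at $o$. Moreover $\partial R_\alpha1>0$.*

*Proof.* The function $f=R_\alpha F$ is bounded and smooth, and $Af=\alpha f-F$.

*Barriers.* We use barriers similar to those of [11]. Put $\Lambda_\pm(r)=\int_0^re^{\pm Ls}\ell(s)\,ds$. Since $\nabla\Lambda_\pm/\lambda=e^{\pm Lr}n/a$, for large $L$ we have
$$\pm\lambda A\Lambda_\pm\ge c>0\quad\text{in the outer collar.} \tag{2.2}$$
Apply the maximum principle with killing on $\{r=1/j\}$ and let $j\to\infty$. This gives $|f|\le C\Lambda_-\le C\Lambda$. If $F=1$, then $f>0$ and $Af\le0$, so $f\ge c\Lambda_+$. As $u/\Lambda\to a$ uniformly, it remains to show that $f/\Lambda$ converges uniformly as $r\downarrow0$.

*Gradient bound.* Up to bounded first-order terms, $2\lambda^2A$ equals $\Delta-(\ell'/\ell)\partial_r$. The function $\varrho=\Lambda/\ell\le r$ is Lipschitz. On balls of radius $c\varrho$, the functions $\varrho,\Lambda,\ell$ vary by bounded factors, and $\ell'/\ell\le C/\varrho$. The interior gradient estimate on such balls gives
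$$|\nabla f|\le C(\Lambda/\varrho+\varrho\ell^2)\le C\ell .$$
Hence $|A_0f|\le C\ell$, where
$$A_0=\tfrac12\big(\partial_r^2-(\ell'/\ell)\partial_r+\Delta_r\big)$$
and $\Delta_r$ is the Laplace–Beltrami operator of the level set, pulled back to $\Gamma$.

*The boundary limit.* Let $(y_t,r_t)$ be the $A_0$-diffusion. Its radial part is autonomous, with scale function $\Lambda$ and speed measure $2\,dr/\ell$. Let $\tau_\delta$ be its exit time from $(0,\delta)$, and let $J_\delta$ be the event of exit at $\delta$. The Green function is at most $\Lambda(r\wedge s)$, so
$$\mathbb E_r\tau_\delta\le\delta^2,\qquad \mathbb P_r(J_\delta)=\frac{\Lambda(r)}{\Lambda(\delta)},\qquad \mathbb E_r[\tau_\delta\mid J_\delta]\le\delta^2,\qquad \mathbb E_r\int_0^{\tau_\delta}\ell(r_t)\,dt\le2\delta\Lambda(r).$$
Dynkin's formula gives $f/\Lambda=p_\delta+O(\delta)$ for $0<r<\delta$, where
$$p_\delta(y,r)=\Lambda(\delta)^{-1}\,\mathbb E_{y,r}[f(y_{\tau_\delta},\delta)\mid J_\delta].$$

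Given the radial path, $y_t$ solves an SDE on $\Gamma$ with uniformly smooth coefficients. Two solutions driven by the same noise satisfy $\mathbb E|y_t-y_t'|^2\le e^{Ct}|y_0-y_0'|^2$. Together with the bound on $\mathbb E_r[\tau_\delta\mid J_\delta]$, this shows that the functions $p_\delta(\cdot,r)$, $0<r<\delta$, are equicontinuous.

For $r'<r$, the strong Markov property gives
$$p_\delta(y,r')=\mathbb E_{y,r'}[p_\delta(y_{\tau_r},r)\mid J_r].$$
Also $\mathbb E_{y,r'}[|y_{\tau_r}-y|\mid J_r]\le Cr$. Thus $p_\delta(\cdot,r)$ is uniformly Cauchy as $r\downarrow0$. Since $\delta$ is arbitrary, so is $f/\Lambda$. ∎

**Proposition 2.** *The closure of $A_\nu$ generates a Feller semigroup on $C_0(\mathfrak C)$. Every solution of the martingale problem for $A_\nu$ is a Markov process with this semigroup.*

*Proof.* We check the hypotheses of [4, Ch. 4, Theorems 2.2 and 4.1]: dense domain, dense range of $\alpha-A_\nu$, and the positive maximum principle.

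The domain contains the dense set of smooth compactly supported functions that are constant near $o$. Let $F$ be such a function, and put $\phi=1-\alpha R_\alpha1$. Both $\phi$ and $R_\alpha F$ vanish at infinity, because the coefficients are bounded there. Moreover $A\phi=\alpha\phi$ and $\partial\phi<0$. So for a suitable constant $c$, the function $f=R_\alpha F+c\phi$ satisfies $\nu(\partial f)=0$ and $(\alpha-A_\nu)f=F$.

The maximum principle is clear on $D$. Suppose that $f$ is maximal at $o$ and $Af(o)>0$. Then $Af>0$ on some layer $0<r\le\delta$, so $f<f(o)$ on $\{r=\delta\}$. By (2.2), $f+c\Lambda_+\le f(o)$ in the layer for small $c>0$. Hence $\partial f<0$, contradicting $\nu(\partial f)=0$. ∎

### 2.3 A criterion for identifying the limit

For a process $Y$ in $\mathfrak C$, put $M^f_t=f(Y_t)-\int_0^t(1_DAf)(Y_s)\,ds$.

**Lemma 3.** *Let $Y$ be a continuous process with the following properties.*

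(a) *It spends zero time at $o$, and $\mathbb E\int_0^T(1_D/\lambda)(Y_t)\,dt<\infty$ for all $T$.*

(b) *$M^f$ is a submartingale for every test function $f$ with $\nu(\partial f)\ge0$.*

*Then $Y$ is the process $Y^\nu$. If $Y_0=o$, the law of its first hitting point of $\{u=\delta\}$ converges weakly in $\mathbb R^d$ to $\nu$ as $\delta\to0$.*

*Proof.* If $f\in\mathcal D$ is constant near $o$, then $M^f$ is a martingale, by (b) and localization.

Next let $f\in\mathcal D$ vanish at $o$ and be positive at all other points near $o$. We claim that $M^f$ is a submartingale. By the first step, we may assume that $f>0$ on $D$ and that $f$ is constant near infinity. Take smooth convex functions $\psi_j$ vanishing near $0$, with $0\le\psi_j'\uparrow1$ on $(0,\infty)$. Then $M^{\psi_j(f)}$ is a martingale and $A\psi_j(f)\ge\psi_j'(f)Af$. The claim follows from (a) and dominated convergence.

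If $f\in\mathcal D$ and $\nu(\partial f)>0$, choose a smooth $h<\partial f$ with $\nu(h)\ge0$. The claim applies to $f-f(o)-f_h$, and (b) applies to $f_h$. So $M^f$ is a submartingale. If $\nu(\partial f)=0$, apply this to $\pm f+\delta u$ and let $\delta\downarrow0$. Then $M^f$ is a martingale, and Proposition 2 identifies $Y$.

Let $Y_0=o$ and let $\tau$ be the hitting time of $\{u=\delta\}$. The function $f=\chi(\Lambda_+-\Lambda_-)$ has $\partial f=0$ and $f\le Cru$. Optional stopping and (2.2) give $\mathbb E\int_0^\tau(1_D/\lambda)(Y_t)\,dt=o(\delta)$. For smooth $h$ with $\nu(h)=0$, it follows that
$$\delta\,\mathbb Eh(Y_\tau)=\mathbb E\int_0^\tau(1_DAf_h)(Y_t)\,dt=o(\delta).$$
This proves the last assertion. ∎

## 3. The kinetic scale

### 3.1 Rescaling

Put $N=\mu^{-1/3}$, $X^N_s=q^\mu_{s/N^2}$ and $k=N\lambda$. Equation (1.1) becomes
$$dX^N=V^Nds,\qquad dV^N=\big(-k(X^N)V^N+N^{-1}b(X^N)\big)ds+dB, \tag{3.1}$$
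with $V_0^N$ bounded. Let $\mathcal L$ be its generator. Put $z^N=Nu(X^N)$ and $\xi^N=(X^N,V^N,z^N)$. We use three elementary facts.

First, for $s\le t$,
$$|V^N_t|\le|V^N_s|+\operatorname{osc}_{[s,t]}B+C(t-s)/N. \tag{3.2}$$
To see this, use variation of constants and integrate by parts. The weight $s'\mapsto\exp(-\int_{s'}^tk)$ is nondecreasing and at most one.

Second, for a test pair $(f,g)$ put $Z^f=Nf(X^N)+V^N\cdot g(X^N)$. Since $N\nabla f=kg$, the friction cancels exactly:
$$dZ^f=\big(\nabla g(V^N,V^N)+N^{-1}b\cdot g\big)ds+g\cdot dB. \tag{3.3}$$
Lipschitz regularity of $f$ and $g$ suffices here. Indeed $X^N$ is $C^1$, and by Girsanov's theorem it spends zero time on $\Gamma$.

Third, for every $\delta>0$,
$$\kappa_N(\delta):=\inf\{k(x):Nu(x)\ge\delta\}\longrightarrow\infty. \tag{3.4}$$
On this set, (2.1) gives $k\ge\delta/(C\eta)$ where $r\le\eta$, while $k\ge c_\eta N$ where $r\ge\eta$.

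### 3.2 Uniqueness and convergence

**Lemma 4.** *The law of a kinetic process $(\xi,B)$ is determined by $\xi_0$. Its law up to the exit of $X$ from an open set depends only on the part of $G$ in that set.*

*Proof.* Fields supported in $G$ show that $dV=dB$ while $X\in G$.

Near a boundary point choose a smooth orthonormal frame $e_1,\dots,e_d$ with $e_d=n$. Stop on leaving this neighborhood, and define
$$\beta^i_s=\int_0^s\nabla e_i(V,V)\,dt+\int_0^se_i(X)\cdot dB .$$
By (1.3), $Z=V\cdot n+z$ equals $Z_0+\beta^d$. Moreover
$$r(X_s)=r(X_0)+\int_0^sZ\,dt-\int_0^sz\,dt\le0,$$
and the last integral increases only when $r(X)=0$. As in [3], Skorokhod's lemma determines $r(X)$ from $\beta^d$. It therefore also determines $V\cdot n=Z1_{\{r<0\}}$ and $z=Z1_{\{r=0\}}$.

For $i<d$, we have $d(V\cdot e_i)=d\beta^i$ on each excursion into $G$. By right-continuity, an excursion from $\Gamma$ starts with $V=0$. So $\beta$ determines all the components $V\cdot e_i$. It then determines $X$ through $\dot X=\sum_i(V\cdot e_i)e_i(X)$, and hence also $B$.

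Thus $\beta$ is a Brownian motion plus a locally bounded drift that is a fixed nonanticipating functional of $\beta$. Girsanov's theorem determines its law. Now restart at successive exit times from such neighborhoods. These times do not accumulate, since $X$ is continuous. ∎

This proof also justifies the description in §1.3. In particular, while $z>0$ the position is constant and $z$ is a standard Brownian motion.

Let $U_N\phi=\mathbb E\int_0^\infty e^{-s}\phi(\xi^N_s)\,ds$, regarded as a function of the initial state. Define $U$ in the same way for $\xi$.

**Lemma 5.** *Suppose that $\xi_0^N\to e\in\mathcal E$. Then a kinetic process from $e$ exists, and $(X^N,B)$ converges in law to $(X,B)$. For bounded continuous $\phi$, we have $U_N\phi(\xi^N_0)\to U\phi(e)$.*

*Proof.* Let $Z^N=z^N+V^N\cdot g_*(X^N)$. By (3.2) and (3.3), the triples $(X^N,Z^N,B)$ are tight. Pass to a subsequence and a representation in which they converge almost surely, locally uniformly, to $(X,Z,B)$. We work on a bounded time interval.

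By (3.2), $V^N$ is almost surely bounded uniformly in $N$. So is $z^N$, and hence $X\in\overline G$. The stochastic integrals in (3.3) converge, by integration by parts. Thus $Z$ is $\int g_*(X)\cdot dB$ plus an adapted Lipschitz process. In particular, $Z_s\ne0$ for almost every $s$ with $|r(X_s)|<r_0$.

*The velocity.* Let $I=\{s:X_s\in\Gamma\}$. Off $I$, equation (3.1) gives $V^N\to\dot X$ locally uniformly, and $z^N=0$ for large $N$.

Itô's formula for $|v|^2$ gives $\mathbb E\int k|V^N|^2ds\le C$. By (3.4), $z^NV^N\to0$ almost everywhere along a further subsequence. On $I$, the functions $w^N=V^N\cdot n=\frac d{ds}r(X^N)$ converge weakly to zero, and $w^N+z^N\to Z$ uniformly. Therefore
$$\int_I(w^N)^2ds=\int_Iw^N(Z-z^N)\,ds+o(1)\longrightarrow0 .$$
So $z^N\to Z$ in measure on $I$. It follows that $Z>0$ almost everywhere on $I$, and that $V^N\to0$ in measure on $I$.

Define $(V,z)=(\dot X,0)$ off $I$ and $(V,z)=(0,Z)$ on $I$. Then $\xi^N\to\xi$ in measure. Passing to the limit in (3.3) with $f=f_h$ gives the integrated form of (1.3) at almost every time. It remains to prove that $\xi$ is $\mathcal E$-valued and right-continuous at every time of $I$.

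*Right-continuity.* Let $s\in I$. Near $s$ we have, almost everywhere,
$$\tfrac d{dt}r(X)=Z1_{I^c}\le Z .$$
If $s>0$ and $Z_s<0$, then $r(X)$ would be positive just before $s$. Hence $Z_s\ge0$; for $s=0$ this holds because $e\in\mathcal E$. If $Z_s>0$, the path stays on $\Gamma$ for a while, and $\xi$ is right-continuous at $s$.

Suppose that $Z_s=0$ and $s>0$. We claim that $I\cap(s-\delta,s)$ has positive measure for every $\delta>0$. Otherwise there is a nearby rational $s'<s$ with $Z_{s'}\neq0$ such that
$$t\mapsto\Big(r(X_{s'})+\int_{s'}^tZ,\ Z_t\Big)$$
hits $(0,0)$ at time $s$. This has probability zero by Girsanov's theorem, because the pair formed by integrated Brownian motion and its velocity does not hit the origin [13].

By the claim, there are times $s'\uparrow s$ at which $V^N_{s'}\to0$ along a subsequence. Then (3.2) gives $|V_t|\le\operatorname{osc}_{[s,t]}B$ for $t>s$, which proves right-continuity. For $s=0$ this bound follows from $V_0^N\to0$.

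So $\xi$ is a kinetic process, and Lemma 4 gives convergence of the whole sequence. ∎

Every $e\in\mathcal E$ is a limit of states $(x_N,v_N,Nu(x_N))$, so the kinetic process exists from every state. A diagonal argument in Lemma 5 shows that the law of $(X,B)$ is continuous in $e$. Uniqueness gives the strong Markov property by the usual conditioning argument. From (3.2) we also get $|V_t|\le|V_0|+\operatorname{osc}_{[0,t]}B$.

### 3.3 Recurrence

Write $\mathbb P_y$ for the law started at the *rest state* $(y,0,0)$.

The duration of a free flight in a bounded domain has exponential tails, uniformly in the initial state. This is because the free position at time one is Gaussian with fixed covariance. Each flight is followed by a Brownian motion of $z$ run to zero. Hence the process is at rest at arbitrarily large times.

From rest, the process enters $G$ at arbitrarily small times. Otherwise $Z=z$ would be a Brownian motion from zero that stays nonnegative for a while.

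We need the following uniform version. Let $O\subset\mathbb R^d$ be open with $O\cap G$ connected. Let $\Gamma_0\subset\Gamma\cap O$ be compact, and let $J\subset(O\cap G)\times\mathbb R^d$ be nonempty and open. Then
$$\inf_{y\in\Gamma_0}\mathbb P_y\big(X_{[0,1]}\subset O,\ (X_1,V_1)\in J\big)>0. \tag{3.5}$$
Each of these probabilities is positive, by immediate entrance and the support theorem for free flight. The event is relatively open in terms of $(X,B)$, since $dV=dB$ near time one. So the probability is lower semicontinuous in $y$, and (3.5) follows.

Free flight killed on leaving $G$ has a continuous, strictly positive transition density on $G\times\mathbb R^d$ [12]. With (3.5), this gives
$$\inf_{y\in\Gamma}\mathbb E_y\int_0^31_J(X_s,V_s)\,ds>0 \tag{3.6}$$
for every $J\subset G\times\mathbb R^d$ of positive Lebesgue measure. Therefore the process almost surely spends infinite time in every such $J$. It is Harris recurrent.

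We use three standard consequences; see [1] and [14, Chs. 10 and 17].

- There is a nonzero $\sigma$-finite invariant measure $m$, which charges every such $J$.
- Every $\sigma$-finite measure $\bar m$ with $\bar mU\le\bar m$ is a multiple of $m$.
- If $F_1,F_2\ge0$ are locally bounded and $0<m(F_2)<\infty$, then $\int_0^tF_1(\xi_s)\,ds\big/\int_0^tF_2(\xi_s)\,ds\to m(F_1)/m(F_2)$ almost surely.

The discrete-time theory suffices for these facts. It is applied to the chain sampled at independent Poisson times, and to the path segments between those times.

The ratio theorem gives a comparison principle. Fix $t_0>0$ and a compact set $\Gamma_0\subset\Gamma$ with nonempty interior. Let $T_1$ be the first time $s\ge t_0$ at which the process is at rest on $\Gamma_0$. It is finite by recurrence. If, for all $y\in\Gamma_0$,
$$\mathbb E_y\int_0^{T_1}F_1\,ds\le c_1,\qquad \mathbb E_y\Big[1\wedge\int_0^{T_1}F_2\,ds\Big]\ge c_2>0,$$
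then
$$m(F_1)\le(c_1/c_2)\,m(F_2). \tag{3.7}$$
Indeed, let $T_j$ be the iterates of $T_1$. Fatou's lemma gives $\mathbb E\liminf_j j^{-1}\int_0^{T_j}F_1\le c_1$. The martingale law of large numbers gives $\liminf_j j^{-1}\int_0^{T_j}F_2\ge c_2$ almost surely. The ratio theorem now yields (3.7).

### 3.4 The pressure: proof of Theorem A(i)

Apply (3.7) with $\Gamma_0=\Gamma$, $t_0=3$ and $F_2=1_J$, where $J$ is as in (3.6) and $m(J)<\infty$. Between time $3$ and $T_1$ there is at most one flight and one Brownian motion of $z$ run to zero. We obtain
$$\int(1+|v|^2)1_{\{z\le R\}}\,dm<\infty\qquad\text{for all }R. \tag{3.8}$$
Since $v=0$ when $z>0$, this includes $\int|v|^2dm<\infty$.

For a Borel set $\Gamma_0\subset\Gamma$, the measure $m(x\in\Gamma_0,\ z\in\cdot)$ on $(0,\infty)$ is subinvariant for Brownian motion killed at zero. Its distributional second derivative is therefore nonpositive. So it has a nonnegative concave density, which must be nondecreasing. Hence on $\{z>0\}$,
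$$m(dy,dz)=2\,\nu^z(dy)\,dz,\qquad \nu^z\uparrow\nu^\infty\quad\text{as }z\to\infty, \tag{3.9}$$
for measures $\nu^z,\nu^\infty$ on $\Gamma$. They are nonzero, because a flight hits $\Gamma$ transversally with positive probability.

Let $g$ be a normal field with trace $h>0$. Choose a smooth odd $\psi$ such that $\psi'$ has compact support, $\psi'(0)=1$, and $\psi''\le0$ on $[0,\infty)$. Apply Itô's formula to the bounded process $R\psi(F_g/R)$ and divide by $\int_0^t1_J\,ds$. By (3.8), the drift and the density of the bracket are $m$-integrable. So the martingale term disappears as $t\to\infty$, and the ratio theorem gives
$$\int\psi'(F_g/R)\,\nabla g(v,v)\,dm=-\frac1{2R}\int\psi''(F_g/R)\,|g|^2dm .$$

Let $R\to\infty$. The left side tends to $\int\nabla g(v,v)\,dm$. On the right, the set $\{z=0\}$ contributes $O(1/R)$. The remaining part is
$$\int_0^\infty\!\!\int_\Gamma h^2|\psi''(ht)|\,\nu^{Rt}(dy)\,dt\ \uparrow\ \int_\Gamma h\,d\nu^\infty .$$
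Thus $\nu^\infty$ is finite. Normalize $m$ so that $\nu_G:=\nu^\infty$ is a probability measure. This proves (1.4) for $h>0$, and then for all $h$ by linearity. Identity (1.4) determines both the normalization and $\nu_G$. ∎

## 4. Proof of Theorem A(ii)

Fix $T>0$ and let $N$ be large. Define
$$\langle F\rangle=\frac1N\,\mathbb E\int_0^{N^2T}F(\xi^N_s)\,ds,\qquad Q=Q_N=1+\langle|v|^2\rangle .$$
By (3.2), $Q_N$ is finite. We first bound everything in terms of $Q$. We then use the positivity of the pressure to show that $Q$ is bounded.

For $0\le t_1<t_2\le T$ and random variables $\Phi_N\in[0,1]$ measurable at time $N^2t_1$, also put
$$\langle F\rangle'=\frac1N\,\mathbb E\Big[\Phi_N\int_{N^2t_1}^{N^2t_2}F(\xi^N_s)\,ds\Big].$$
By Itô's formula, $|\langle\mathcal LF\rangle'|\le2N^{-1}\mathbb E\sup_s|F(\xi^N_s)|$. For a function $F$ of $x$ supported in $D$, changing the time variable gives
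$$\langle F/k\rangle'=\mathbb E\Big[\Phi_N\int_{t_1}^{t_2}(F/\lambda)(q^\mu_t)\,dt\Big].$$
Fix a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$.

### 4.1 Estimates in the friction layer

**Lemma 6.**

(a) $\langle(1+k)|v|^4\rangle+N^{-1}\mathbb E\sup_{s\le N^2T}|V^N_s|^4\le CQ$.

(b) *For each test pair and each Borel function $\varphi\ge0$,*
$$\big\langle|g|^2\varphi(Nf+v\cdot g)\big\rangle\le CQ\int_{\mathbb R}\varphi .$$
*Moreover $\langle1_{\{z\le R\}}\rangle\le C_RQ$.*

(c) *For every matrix field $S\in C^1_b(\mathbb R^d)$,*
$$\Big\langle\vartheta(z)\Big(S(v,v)-\frac{\operatorname{tr}S}{2k}\Big)\Big\rangle'=o(Q).$$

(d) *For fixed $\eta<r_0/2$, with $C$ independent of $\eta$,*
$$\big\langle\vartheta(z)(|v|^2+1/k)1_{\{r\le\eta\}}\big\rangle\le(C\eta+o(1))Q .$$

*Proof.* (a) Put $Q'=Q+N^{-1}\langle|v|^3\rangle$. We have
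$$\mathcal L|v|^4=-4k|v|^4+(2d+4)|v|^2+O(|v|^3/N).$$
Apply the Burkholder–Davis–Gundy inequality, using $(\int|V|^6)^{1/2}\le\sup|V|^2\,(\int|V|^2)^{1/2}$. This gives
$$\langle k|v|^4\rangle+N^{-1}\mathbb E\sup|V^N|^4\le CQ' .$$
The bounded field $\gamma(x)=x/\sqrt{1+|x|^2}$ has a positive definite derivative, and
$$\mathcal L(|v|^3v\cdot\gamma)=|v|^3\nabla\gamma(v,v)+O\big(k|v|^4+|v|^2+|v|^3/N\big).$$
Hence $\langle|v|^51_{\{r\le r_0\}}\rangle\le CQ'$. On $\{r\ge r_0\}$ we have $k\ge1$. It follows that $\langle|v|^3+|v|^4\rangle\le CQ'$. Thus $Q'\le Q+CQ'/N$, so $Q'\le2Q$.

(b) By (3.3), part (a) and Tanaka's formula, the expected local time of $Z^f$ at any level, up to time $N^2T$, is at most $CNQ$. The occupation formula gives the first bound.

For the second bound, the set $\{|v|>1\}$ contributes at most $Q$. On $\{|v|\le1\}$, use the pair $(u,g_*)$ for the region $|r|\le r_0$. For the region $r\le-r_0$, use a pair $(0,g)$ with $|g|=1$ there. For large $N$ these two regions cover $\{z\le R\}$.

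(c) We may assume that $S$ is symmetric. We have $\nabla z=kg_*$, and $|\nabla k|/k^2\le C/z$ by (2.1). So the $x$-derivative of $\vartheta(z)S/k$ is bounded uniformly in $N$. Therefore
$$\mathcal L\Big(\frac{\vartheta\,S(v,v)}{k}\Big)=-2\vartheta\,S(v,v)+\frac{\vartheta\operatorname{tr}S}{k}+O\Big(|v|^3+\frac{|v|}{Nk}\Big)1_{\{z\ge1\}} .$$
By (a) and the Cauchy–Schwarz inequality, $\langle|v|^31_{\{z\ge1\}}\rangle\le CQ\,\kappa_N(1)^{-1/2}$. The other error term and the endpoint terms are $O(Q/\kappa_N(1))$. Now use (3.4).

(d) Define a nondecreasing function $K$ by $K(N\Lambda(r))=N\ell(r)$, and put $Z=z+v\cdot g_*$. Fix a small $c_0>0$. On $\{z\ge1,\ |v|\le c_0,\ r\le2\eta\}$ we have $0<Z\le2z\le C_1N\Lambda(r)$, and hence $k\ge cK(Z/C_1)$. Moreover
$$\int_0^{C_1N\Lambda(2\eta)}\frac{dZ}{K(Z/C_1)}=2C_1\eta. \tag{4.1}$$
By (b), this set contributes at most $C\eta Q$ to $\langle\vartheta/k\rangle$. The set $\{|v|>c_0\}$ contributes at most $CQ/\kappa_N(1)$. This proves the bound for $1/k$, even on $\{r\le2\eta\}$. The bound for $|v|^2$ follows from (c), taking for $S$ a cutoff times the identity. ∎

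### 4.2 The occupation measure near $G$

**Lemma 7.** *Along a subsequence of any given sequence $N\to\infty$, the measures $m_N=\langle\cdot\rangle'/Q$ converge vaguely on $\mathbb R^{2d+1}$ to $cm$, for some $c\in[0,\infty)$.*

*Proof.* By Lemma 6(b) there is a subsequential vague limit $\bar m$. It is carried by $\{x\in\overline G,\ z\ge0\}$, with $z=0$ when $x\in G$. By Lemma 6(a) and (3.4), $\bar m(z>0,\ v\ne0)=0$.

To show that $\bar m$ is carried by $\mathcal E$, we must exclude states with $x\in\Gamma$, $z=0$ and $v\ne0$. Put $w=v\cdot n$ and $Z=z+v\cdot g_*$. By Lemma 6(b), $\bar m(x\in\Gamma,\ Z=0)=0$. This excludes those with $w=0$.

Take $\psi\in C_c^\infty(\mathbb R)$ with $t\psi(t)\ge0$. Take a smooth $\varphi$ increasing from $0$ to $1$ within $(-r_0,r_0)$. Then
$$\mathcal L[\varphi(r)\psi(Z)]=\varphi'(r)\,w\,\psi(Z)+\varphi(r)\,\mathcal L\psi(Z).$$
By (3.3) and Lemma 6(b), $\langle|\mathcal L\psi(Z)|\rangle\le C_\psi Q$. Hence $m_N(\varphi'(r)w\psi(Z))\le C_\psi$, uniformly in $\varphi$. Large velocities are controlled by $m_N(|v|^2)\le1$, so we may pass to the limit:
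$$\int\varphi'(r)\,w\,\psi(w)\,d\bar m\le C_\psi .$$
The integrand is nonnegative, and $\varphi'(0)$ can be arbitrarily large. Since $\psi$ is arbitrary, $\bar m(x\in\Gamma,\ w\ne0)=0$. Thus $\bar m$ is carried by $\mathcal E$.

For $0\le\phi\in C_c(\mathbb R^{2d+1})$, the Markov property gives
$$m_N(U_N\phi)\le m_N(\phi)+\|\phi\|_\infty/N .$$
Lemma 5 says that $U_N\phi(e_N)\to U\phi(e)$ whenever $e_N\to e\in\mathcal E$. Insert a compactly supported cutoff on the left, pass to the limit, and remove the cutoff. This gives $\bar m(U\phi)\le\bar m(\phi)$. By §3.3, $\bar m$ is a multiple of $m$. ∎

Let $\omega_\eta$ be a smooth cutoff equal to $0$ for $r\le\eta/2$ and to $1$ for $r\ge\eta$. Let $S$ be either the identity or $\nabla g$ for a test pair. For large $N$, split $S(v,v)$ using
$$1=(1-\vartheta)+\vartheta(1-\omega_\eta)+\vartheta\omega_\eta,\qquad \vartheta\omega_\eta=\omega_\eta .$$
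The function $S(v,v)$ is continuous at every point of $\mathcal E$, since $v=0$ at its points over $\Gamma$. Lemma 6(a) gives uniform integrability. So Lemma 7 applies to the first part. Parts (d) and (c) of Lemma 6 apply to the other two. Along the subsequence,
$$\frac{\langle S(v,v)\rangle'}{Q}=c\int S(v,v)\,dm+\frac1Q\,\mathbb E\Big[\Phi_N\int_{t_1}^{t_2}\frac{\omega_\eta\operatorname{tr}S}{2\lambda}(q^\mu_t)\,dt\Big]+O(\eta)+o(1). \tag{4.2}$$
The constant $c$ does not depend on $S$ or $\eta$.

### 4.3 Boundedness of $Q$

Suppose that $Q\to\infty$ along a subsequence. Use (4.2) with $\Phi_N=1$ and $[t_1,t_2]=[0,T]$. For fixed $\eta$, the second term on the right tends to zero.

Taking $S$ to be the identity gives $1=c\int|v|^2dm$, so $c>0$. Taking $S=\nabla g_*$ and using (1.4) gives
$$\langle\nabla g_*(v,v)\rangle/Q\to c .$$
However, $u$ is bounded, so (3.3) and Lemma 6(a) give
$$|\langle\nabla g_*(v,v)\rangle|\le C+CN^{-1}(NQ)^{1/4}=o(Q).$$
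This is a contradiction. Hence $Q$ is bounded.

### 4.4 Tightness and identification

Lemma 6(a) now gives
$$N^{-1}\mathbb E\sup_{s\le N^2T}|V_s^N|\to0,\qquad \mathbb E\int_0^T\big(N|V^N_{N^2t}|^2\big)^21_{\{r(q^\mu_t)\ge\eta\}}\,dt\le C_\eta .$$
Identity (3.3) also holds for $f=\omega_\eta$ and $f=\omega_\eta x_i$, with $g=\nabla f/\lambda$ extended by zero. It expresses $f(q^\mu_t)-f(x)$ as the sum of three terms: a uniformly small term, the integral of a drift bounded in $L^2(dt\otimes d\mathbb P)$, and a stochastic integral with bounded integrand. So these processes are tight in $C[0,T]$. As $\eta$ is arbitrary, $\pi(q^\mu)$ is tight in $C([0,T];\mathfrak C)$. Let $Y$ be a limit point.

By Lemma 6(b) and (d), and since $1/N\le C/k$,
$$\mathbb E\int_0^T1_{\{r\le\eta\}}(q^\mu_t)\,dt\le\frac{\langle1_{\{z\le2\}}\rangle}N+C\Big\langle\frac\vartheta k1_{\{r\le\eta\}}\Big\rangle\le C\eta+o(1). \tag{4.3}$$
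Lemma 6(d) also gives $\mathbb E\int_0^T(\lambda^{-1}1_{\{0<r<\eta\}})(Y_t)\,dt\le C\eta$. So $Y$ satisfies condition (a) of Lemma 3.

Let $\Phi\in[0,1]$ be a continuous functional of the path up to time $t_1$, and put $\Phi_N=\Phi(\pi(q^\mu))$. For a test pair, (3.3) gives
$$\mathbb E\Big[\Phi_N\Big(f(q^\mu_{t_2})-f(q^\mu_{t_1})-\int_{t_1}^{t_2}b\cdot g(q^\mu_t)\,dt\Big)\Big]=\langle\nabla g(v,v)\rangle'+o(1).$$
Pass to a subsequence along which $Q\to Q_\infty$ and (4.2) holds. Use (4.3) and (1.4), and let first $N\to\infty$ and then $\eta\to0$. We obtain
$$\mathbb E\big[\Phi(Y)(M^f_{t_2}-M^f_{t_1})\big]=c\,Q_\infty\,\nu_G(\partial f),\qquad c\ge0 .$$
This gives condition (b) of Lemma 3. Hence $Y=Y^{\nu_G}$. ∎

## 5. Proof of Theorem B

Let $(f,g)$ be a test pair with $\partial f=h$. Let $\psi\in C^{1,1}$ be compactly supported and smooth up to $\Gamma$ from each side, with $\partial_r\psi=h$ for $0\le r\le r_0$. Put
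$$f_\varepsilon=f+\varepsilon\psi,\qquad g_\varepsilon=\frac{\nabla f_\varepsilon}{\lambda_\varepsilon}=g+\frac\varepsilon{\lambda_\varepsilon}(\nabla\psi-g).$$
Since $\lambda$ is Lipschitz, $f_\varepsilon\in C^{1,1}$. The Itô–Krylov formula gives
$$df_\varepsilon(q^\varepsilon)=\Big(\frac{\operatorname{div}g_\varepsilon}{2\lambda_\varepsilon}+b\cdot g_\varepsilon\Big)dt+g_\varepsilon\cdot dW. \tag{5.1}$$

In $G$ we have $g_\varepsilon=\nabla\psi$. Just outside $\Gamma$, the Lipschitz field $\nabla\psi-g$ is tangential, and $|\nabla_\tau(\varepsilon/\lambda_\varepsilon)|\le C$. So $\operatorname{div}g_\varepsilon$ is bounded uniformly in $\varepsilon$. Also $A_\varepsilon f_\varepsilon\to Af$ uniformly on each set $\{r\ge\eta\}$.

Put $Q=1+\mathbb E\int_0^T\lambda_\varepsilon^{-1}(q^\varepsilon_t)\,dt$. First take $f=u$ and $\psi=r\chi(r)$. By (5.1) and Tanaka's formula, the expected local times of $f_\varepsilon(q^\varepsilon)$ are at most $CQ$. For $0<r\le r_0$ we have $|g_\varepsilon|\ge1$ and $0<f_\varepsilon\le C_1\int_0^r(\ell+\varepsilon)$. The computation (4.1), with $\ell+\varepsilon$ in place of $N\ell$, gives
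$$\mathbb E\int_0^T(\lambda_\varepsilon^{-1}1_{\{0<r\le\eta\}})(q^\varepsilon_t)\,dt\le C\eta Q. \tag{5.2}$$

Next, for general $h$, choose $\psi$ in $G$ to solve the Neumann problem
$$\Delta\psi=\frac{|\Gamma|}{|G|}\,\sigma(h),\qquad\partial_n\psi=h .$$
Extend it outside as $\chi(r)(\psi(y)+rh(y))$. In $G$, the drift in (5.1) is then
$$\frac{|\Gamma|\,\sigma(h)}{2|G|\,\varepsilon}+O(1). \tag{5.3}$$

With $h=1$, equations (5.1)–(5.3) give $\varepsilon^{-1}\mathbb E\int_0^T1_G(q_t^\varepsilon)\,dt\le C_\eta+C\eta Q$. Hence $Q\le C_\eta+C\eta Q$, and choosing $\eta$ small shows that $Q$ is bounded. In particular, the expected time spent in $G$ is $O(\varepsilon)$.

Tightness follows as in §4.4, since the coefficients are uniformly bounded away from $\overline G$. By (5.2) and the bound on the time in $G$, every limit point satisfies condition (a) of Lemma 3. If $\sigma(h)\ge0$, the singular term in (5.3) is nonnegative. Letting $\varepsilon\to0$ and then $\eta\to0$ in (5.1) therefore gives condition (b) with $\nu=\sigma$. ∎

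## 6. Proof of Theorem C

We attach many pockets of size $\rho$ to a fixed domain. Fast particles rarely get past the bends of a pocket, and we show that the total pressure behind the bends is $O(\rho^{1/6})$.

### 6.1 The domain

Attach to the half-space $\{x_d>0\}$ a thin tube that goes down from the origin, makes two right-angle bends, and ends in a chamber. Smooth all corners. Call the part below the hyperplane the *pocket* $P$, and arrange that $\overline P\subset(-1,1)^d$. Its boundary consists of the *mouth* $\overline P\cap\{x_d=0\}$ and the *wall*.

Let $\Sigma$ be the cross-section at the middle of the second leg of the tube. Let $P_1$ be the closed part of the pocket beyond $\Sigma$. Let $P_2$ be the closed part beyond the middle of the third leg. If the tube is thin, no segment in $\overline P$ joins $P_1$ to the mouth, or $\Sigma$ to $P_2$. By compactness, there is $\delta\in(0,1)$ with the following property.

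$(*)$ No path in $\overline P$ that stays within $\delta$ of a straight line joins $P_1$ to the mouth, or $\Sigma$ to $P_2$.

Take a smooth bounded convex domain $G_0$ with
$$(-3,3)^{d-1}\times(0,1)\subset G_0\subset\{0<x_d<1\}.$$
Obtain $G_\rho$ by attaching a copy of $\rho P$ to its floor at each point of $4\rho\mathbb Z^{d-1}\cap[-1,1]^{d-1}$. This is a smooth domain diffeomorphic to a ball.

Let $\Gamma'$ be the union of the chamber walls. By corrugating the model chamber, we can make its area as large as we wish without changing the tube. The number of pockets is of order $\rho^{1-d}$. So we can fix $P$ such that $\sigma(\Gamma')>1-\eta$ for all small $\rho$. We prove that
$$\nu_{G_\rho}(\Gamma')\le C\rho^{1/6}. \tag{6.1}$$
Constants below depend on $P$ but not on $\rho$.

Let $H$ be the union of the copies of $\rho P_2$. There is a normal field supported in $H$, with $|\nabla g|\le C/\rho$, whose trace is nonnegative and equals $1$ on $\Gamma'$. By (1.4),
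$$\nu_{G_\rho}(\Gamma')\le C\rho^{-1}m(|v|^21_H). \tag{6.2}$$

We estimate the right side using (3.7). Take $t_0=\rho^{2/3}$, and let $\Gamma_0$ be the union of the closed pocket walls. Equation (1.3) is invariant when lengths are multiplied by $\rho$, times by $\rho^{2/3}$, and $v,z$ by $\rho^{1/3}$.

### 6.2 The energy in $H$ during one cycle

We claim that
$$\mathbb E_y\int_0^{T_1}|V|^21_H(X)\,ds\le C\rho^{4/3},\qquad y\in\Gamma_0. \tag{6.3}$$
Rescale so that the pockets have unit size and $t_0=1$. We must then bound the integral by a constant. Consider a free flight from $(x,v)$ up to its exit time $\tau$ from $P$. It has three properties.

1. By the uniform exponential tail of $\tau$, we have $\big\|\int_0^\tau|V|^2ds\big\|_{L^2}\le C(1+|v|^2)$.

2. If $x\in\Sigma$, the flight reaches $P_2$ with probability at most $Ce^{-c|v|^3}$. Indeed, put $t=(1+\operatorname{diam}P)/|v|$. Unless $t\sup_{s\le t}|B_s|>\delta$, the flight leaves $P$ by time $t$ while staying within $\delta$ of a line. Now use $(*)$.

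3. If $x\in P_1$, the flight ends on the wall with probability at least $c>0$, uniformly in $v$. Indeed, write $v=|v|\theta$ with $|\theta|=1$, and fix $t$ with $t^2/2>1+\operatorname{diam}P$. The event $\sup_{s\le t}|B_s-s\theta|<\delta/t$ has a positive probability independent of $\theta$. On this event the flight leaves $P$ while staying within $\delta$ of a line. Again use $(*)$.

The time interval $[0,1]$ contributes a bounded amount, since $|V|\le\operatorname{osc}_{[0,1]}B$ there. After time $1$, call an *attempt* a flight that begins when the particle is in a copy of $P_1$ and ends on the boundary of that pocket. Energy accumulates in $H$ only during attempts.

An attempt that ends on the wall is the last one before $T_1$. By property 3, the expected number of attempts is at most $1/c$. An attempt beginning at time $1$ has bounded expected contribution, by property 1. Every other attempt begins on a copy of $\Sigma$. By properties 1 and 2 and the Cauchy–Schwarz inequality, its conditional expected contribution is at most
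$$C(1+|v|^2)e^{-c|v|^3/2}\le C .$$
This proves (6.3).

### 6.3 Escape to the ceiling during one cycle

We return to the original scale and claim that
$$\mathbb E_y\Big[1\wedge\int_0^{T_1}1_{\{1\le z\le2\}}\,ds\Big]\ge c\rho^{1/6},\qquad y\in\Gamma_0. \tag{6.4}$$

Apply (3.5) to the unit pocket with $O=(-2,2)^d$, and use scaling and the locality statement in Lemma 4. With probability at least $c$, at time $t_0$ the particle is above its pocket at a height in $(\rho,2\rho)$, moving upward with speed less than $\rho^{1/3}$. Restart the clock, and let $\beta$ be the vertical component of the noise.

Goldman [8, Proposition 2] showed that
$$\mathbb P\Big(\int_0^s\beta>-1\ \text{ for all } s\le t\Big)\sim ct^{-1/4}\qquad(t\to\infty).$$
By scaling, the event $\{\int_0^s\beta\ge-\rho\text{ for all }s\le1\}$ has probability at least $c\rho^{1/6}$. Increasing events of a Gaussian process with nonnegative covariances are positively correlated [15]. So the intersection of this event with $\{\int_0^1\beta\ge1\}$ also has probability at least $c\rho^{1/6}$. On this intersection, the free vertical motion reaches height $1/2$ by time $1$ without reaching $0$. Its velocity at that moment is some $w\ge0$.

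Restart the clock again, and require $|\beta_s-4s|\le1/10$ for $s\le1$. This has a fixed positive probability. The height then stays positive and reaches $1$ at some time $\tau\le1$. Since
$$\tfrac12\le w\tau+2\tau^2+\tfrac\tau{10}\le w+2\tau+\tfrac1{10},$$
the vertical velocity at time $\tau$ is at least $w+4\tau-\frac1{10}\ge\frac3{10}$.

The free horizontal motion is independent of the vertical one. It stays in $(-3,3)^{d-1}$ for two time units with probability at least $c$. So with probability at least $c\rho^{1/6}$, the particle hits the ceiling before $T_1$ with $z\ge3/10$. Given this, with probability at least $c$ the Brownian motion $z$ spends a unit of time in $[1,2]$ before reaching zero. This proves (6.4).

### 6.4 Conclusion

By (3.9), $0<m(1\le z\le2)\le2$. Applying (3.7) with (6.3) and (6.4) gives
$$m(|v|^21_H)\le C\rho^{4/3-1/6}=C\rho^{7/6}.$$
Together with (6.2), this is (6.1). Taking $\rho$ small proves Theorem C. ∎

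## References

1. J. Azéma, M. Kaplan-Duflo, D. Revuz, Mesure invariante sur les classes récurrentes des processus de Markov, *Z. Wahrsch. Verw. Gebiete* 8 (1967).
2. C. Bardos, E. Bernard, F. Golse, R. Sentis, The diffusion approximation for the linear Boltzmann equation with vanishing scattering coefficient, *Commun. Math. Sci.* 13 (2015); arXiv:1309.1774.
3. J. Bertoin, Reflecting a Langevin process at an absorbing boundary, *Ann. Probab.* 35 (2007), 2021–2037.
4. S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
5. M. Freidlin, W. Hu, Smoluchowski–Kramers approximation in the case of variable friction, *J. Math. Sci.* 179 (2011), 184–207.
6. M. Freidlin, W. Hu, A. Wentzell, Small mass asymptotic for the motion with vanishing friction, *Stochastic Process. Appl.* 123 (2013); arXiv:1201.1242.
7. M. Freidlin, L. Koralov, A. Wentzell, On the behavior of diffusion processes with traps, arXiv:1510.05187; and On diffusions in media with pockets of large diffusivity, arXiv:1710.03555.
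8. M. Goldman, On the first passage of the integrated Wiener process, *Ann. Math. Statist.* 42 (1971).
9. D. Herzog, S. Hottovy, G. Volpe, The small-mass limit for Langevin dynamics with unbounded coefficients and positive friction, *J. Stat. Phys.* 163 (2016); arXiv:1510.04187.
10. S. Hottovy, A. McDaniel, G. Volpe, J. Wehr, The Smoluchowski–Kramers limit of stochastic differential equations with arbitrary state-dependent friction, *Comm. Math. Phys.* 336 (2015); arXiv:1404.2330.
11. H. Ishii, P. Souganidis, H. Tran, On the Langevin equation with variable friction, *Calc. Var. Partial Differential Equations* 56 (2017); arXiv:1705.05478.
12. T. Lelièvre, M. Ramil, J. Reygner, A probabilistic study of the kinetic Fokker–Planck equation in cylindrical domains, *J. Evol. Equ.* 22 (2022); arXiv:2010.10157.
13. H. P. McKean, A winding problem for a resonator driven by a white noise, *J. Math. Kyoto Univ.* 2 (1963).
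14. S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
15. L. Pitt, Positively correlated normal variables are associated, *Ann. Probab.* 10 (1982).
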